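\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,stmaryrd,fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Haus}{\mathscr{H}}
\newcommand{\Mass}{\mathbb{M}}
\newcommand{\cmass}{\mathbf{M}}
\newcommand{\en}{\mathbb{E}}
\newcommand{\cost}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of the convex relaxation of the multi-material transport problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

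{\footnotesize
{\sc Abstract.}
Marchese, Massaccesi and Tione proved that the discrete multi-material transport
problem is equivalent to a mass minimization problem for rectifiable currents with
coefficients in a group. Most of their proof is spent on constructing a norm which
extends the cost. We give a short proof of their theorem. The norm is defined by one
duality formula, and the only estimate needed is obtained by exhibiting one vector of
the dual ball. The argument works under a weaker assumption on the cost, which is also
necessary for such norms to exist.
\par\medskip\noindent
{\sc MSC (2020): 49Q10, 49Q15, 49Q20, 52A21, 90B10.}\par
}

\section*{Introduction}

This note concerns the \emph{multi-material transport problem} (MMTP) of Marchese,
Massaccesi and Tione \cite{MMT}. Roughly speaking, $m$ kinds of goods must be carried,
in integer amounts, from finitely many sources to finitely many sinks in $\R^d$. A
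network $T$ consists of an oriented $1$-rectifiable set $\Sigma$ and a multiplicity
$\theta:\Sigma\to\Z^m$, which records the flow of each good. Given a cost
$\cost:\Z^m\to[0,+\infty)$, one looks for a network with the prescribed sources and
sinks which minimizes
\[
\en(T)=\int_\Sigma\cost(\theta)\,d\Haus^1 .
\]

For $m=1$ this is a discrete branched transport problem (see \cite{Xia,MSM,BCM,BW});
versions with diffuse data and several materials are studied in \cite{MMST,LSW}. The
cost is typically not convex, so minimality is hard to certify. A remedy, introduced in
\cite{MM1,MM2} for the Steiner and Gilbert--Steiner costs, is to give a separate label to
each of the $N$ transported units and to replace $\cost$ by a norm on $\R^N$. One obtains
a \emph{mass minimization problem} (MMP), to which calibrations and convex optimization
apply (see \cite{MOV,BOO,CMMPT}).

The main theorem of \cite{MMT} states that this can be done for every even, positive,
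increasing and sublinear cost. Its difficult part is the existence of the norm
\cite[Theorem 3.2]{MMT}. There, costs insensitive to signs are treated first, by an
analysis of convex combinations. A general cost is then symmetrized in each of the $2^m$
orthants, and the resulting unit balls are glued together, after an argument on extreme
points has shown that they match along the interfaces. The later works known to us
either quote this result or write down a norm for a special cost, as in \cite{CMMPT}.

We prove the same theorem (Theorem \ref{main}) by working with the \emph{largest} norm
which does not exceed the cost on bundles of labelled units. Defined through its dual
ball, it is evidently a norm, and it evidently satisfies one of the two required
inequalities. The other one is checked on a single dual vector, for all sign patterns at
once (Theorem \ref{thm:norm}). Hence neither symmetrization nor gluing is needed.
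Moreover, the second inequality holds on the whole of $\Z^N$. A solution of the MMP thus
becomes a solution of the MMTP by simply forgetting the labels, without the decomposition
into curves and the removal of cycles used for this direction in \cite{MMT}.

The labelling and Step 1 in the proof of Theorem \ref{main} are those of \cite{MMT}, and
our unit ball is a variant of the convex hull used there for sign-insensitive costs. The
dual vector is built from \emph{supporting prices}, an idea borrowed from the core of a
cooperative game \cite{Bon,Sha} and from fractionally subadditive (XOS) valuations in
combinatorial auctions \cite{DNS,Fei}. See \cite{EFRS} for identical items and
\cite[Appendix A]{BM} for the link with extensions of set functions. We use no theorem
from these works or from \cite{MMT}. Besides standard facts on measures and norms, the
proof relies only on the two classical results on integral currents stated in Section
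\ref{sec:1}.

\section{Notation and preliminaries}\label{sec:1}

We write $\langle x;y\rangle$ for the scalar product and $e_1,\dots,e_n$ for the standard
basis of $\R^n$. By an \emph{integral $1$-current} we mean a classical integer rectifiable
$1$-current $S$ in $\R^d$ whose mass $\cmass(S)$ and boundary mass $\cmass(\partial S)$
are finite (see \cite{Fe,Si}).

\begin{defn}[Integral $\Z^n$-currents]
An \emph{integral $\Z^n$-current} is an $n$-tuple $T=(T_1,\dots,T_n)$ of integral
$1$-currents. Its boundary is $\partial T:=(\partial T_1,\dots,\partial T_n)$. We write
$T=\cur{\Sigma,\tau,\theta}$ if $\Sigma$ is a $1$-rectifiable set, $\tau$ is a unit tangent
field on $\Sigma$, and $\theta\in L^1(\Sigma;\Z^n)$ is such that
$T_j(\omega)=\int_\Sigma\omega(\tau)\,\theta_j\,d\Haus^1$ for every $j$ and every test
form $\omega$.
\end{defn}

Given a norm $\|\cdot\|$ on $\R^n$, the \emph{mass} $\Mass(T)$ is the supremum of
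$\sum_jT_j(\omega_j)$ over all smooth, compactly supported $1$-forms
$\omega_1,\dots,\omega_n$ such that $\sum_j\omega_j(\nu)y_j\le|\nu|\,\|y\|$ everywhere, for
all $\nu\in\R^d$ and $y\in\R^n$. In particular, $\Mass$ is lower semicontinuous under weak
convergence of the components. The usual formula for the total variation of a vector
measure gives
\[
\Mass(\cur{\Sigma,\tau,\theta})=\int_\Sigma\|\theta\|\,d\Haus^1 .
\]

\begin{theorem}[Structure of integral $1$-currents, {\cite[4.2.25]{Fe}}]\label{thm:stru}
Every integral $1$-current $S$ is a finite or countable sum $\sum_kS^k$, where each $S^k$
is an oriented simple Lipschitz curve, open or closed, with multiplicity one,
and\footnote{In \cite{Fe} the support is compact; for the statement without this
restriction see \cite[Section 5]{BDP}. It also follows by slicing \cite[\S 28]{Si}. The
mass of the slice of $S$ by the sphere $\{|x|=r\}$ is an integer-valued, integrable
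function of $r$, so it vanishes along a sequence of radii tending to infinity. Cutting at
these radii splits $S$ into compactly supported integral currents, with additive masses
and boundary masses.}
\[
\cmass(S)=\sum_k\cmass(S^k),\qquad \cmass(\partial S)=\sum_k\cmass(\partial S^k).
\]
\end{theorem}

\begin{theorem}[Federer--Fleming compactness, {\cite[27.3]{Si}}]\label{thm:cpt}
A sequence of integral $1$-currents with bounded masses and bounded boundary masses has a
subsequence which converges weakly to an integral $1$-current.
\end{theorem}

\section{Multi-material transport problem}\label{sec:2}

For $x,y\in\R^n$ we write $x\preceq y$ if $|x_j|\le|y_j|$ and $x_jy_j\ge0$ for all $j$,
that is, if each $x_j$ lies between $0$ and $y_j$. A norm is \emph{monotone} if
$x\preceq y$ implies $\|x\|\le\|y\|$.

\begin{defn}[Assumptions on the cost]\label{def:cost}
For $\cost:\Z^m\to[0,+\infty)$ we consider the following properties, taken from
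\cite[Definition 2.1]{MMT}. Here $w$ and $z$ range over $\Z^m$.
\begin{itemize}
\item[(i)] $\cost(-z)=\cost(z)$, and $\cost$ vanishes exactly at the origin.
\item[(ii)] $\cost(w)\le\cost(z)$ whenever $w\preceq z$.
\item[(iii$'$)] For some monotone norm $\|\cdot\|_\star$ on $\R^m$, we have
$\cost(z)/\|z\|_\star\le\cost(w)/\|w\|_\star$ whenever $0\ne w\preceq z$.
\end{itemize}
We will use (iii$'$) only through the following consequence.
\begin{itemize}
\item[(iii$''$)] Every $z$ has a \emph{supporting price}, namely a vector $\xi\in\R^m$
such that
\begin{equation}\label{price}
\langle\xi;z\rangle=\cost(z)\qquad\text{and}\qquad
\langle\xi;w\rangle\le\cost(w)\quad\text{for all }w\preceq z .
\end{equation}
\end{itemize}
\end{defn}

\begin{lem}[Supporting prices]\label{lem:price}
Assume {\rm(i)} and {\rm(ii)}. Then {\rm(iii$'$)} implies {\rm(iii$''$)}. Moreover, every
supporting price $\xi$ of $z$ satisfies $\xi_iz_i\ge0$ for all $i$.
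\end{lem}

\begin{proof}
For $z=0$ take $\xi=0$. Otherwise, choose $\zeta\in\R^m$ with
$\langle\zeta;z\rangle=\|z\|_\star$ and $\langle\zeta;\cdot\rangle\le\|\cdot\|_\star$. By
(iii$'$), the vector $\xi:=\cost(z)\zeta/\|z\|_\star$ satisfies \eqref{price}. Finally,
\eqref{price} with $w=z-z_ie_i$ and (ii) give $\cost(z)-\xi_iz_i\le\cost(w)\le\cost(z)$.
\end{proof}

The \emph{energy} of an integral $\Z^m$-current $T=\cur{\Sigma,\tau,\theta}$ is
$\en(T):=\int_\Sigma\cost(\theta)\,d\Haus^1$. Fix a non-zero datum
\begin{equation}\label{datum}
\B=\sum_{\ell=1}^M\eta_\ell\,\delta_{p_\ell},\qquad
\eta_\ell\in\Z^m,\qquad\sum_{\ell=1}^M\eta_\ell=0,
\end{equation}
where $p_1,\dots,p_M$ are distinct points of $\R^d$. The first problem is the following.

\medskip
\begin{itemize}
\item[MMTP:] Minimize $\en(T)$ over the integral $\Z^m$-currents $T$ with $\partial T=\B$.
\end{itemize}
\medskip

There are $N_i:=\frac12\sum_\ell|\eta_{\ell,i}|$ units of the $i$-th material to be moved,
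and $N:=N_1+\dots+N_m$ units in total. Split the set of labels $\{1,\dots,N\}$ into
consecutive \emph{blocks} $I_1,\dots,I_m$ of sizes $N_1,\dots,N_m$. List the sources and
the sinks of the $i$-th material, with repetitions, as $(P_j)_{j\in I_i}$ and
$(D_j)_{j\in I_i}$. Thus the $i$-th component of $\B$ is
$\sum_{j\in I_i}(\delta_{D_j}-\delta_{P_j})$, and no cancellation occurs in this sum. Let
$\mathcal S$ be the group of permutations of the labels which preserve every block, and set
\[
\B_\sigma:=\sum_{j=1}^Ne_j\big(\delta_{D_{\sigma(j)}}-\delta_{P_j}\big)
\qquad\text{for }\sigma\in\mathcal S .
\]
The second problem depends on the choice of a norm on $\R^N$.

\medskip
\begin{itemize}
\item[MMP:] Minimize $\Mass(\bar T)$ over all $\sigma\in\mathcal S$ and all integral
$\Z^N$-currents $\bar T$ with $\partial\bar T=\B_\sigma$.
\end{itemize}
\medskip

The labels are forgotten by the linear map $\pi:\R^N\to\R^m$ given by
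$(\pi x)_i:=\sum_{j\in I_i}x_j$. It acts on currents by
$\pi\cur{\Sigma,\tau,\theta}:=\cur{\Sigma,\tau,\pi\theta}$. The next statement contains
\cite[Theorem 2.4]{MMT}.

\begin{theorem}[Equivalence between MMTP and MMP]\label{main}
Let $\B$ be as in \eqref{datum}, and let $\cost$ satisfy {\rm(i)}, {\rm(ii)} and
{\rm(iii$'$)}, or more generally {\rm(i)}, {\rm(ii)} and {\rm(iii$''$)}. Then there is a
norm on $\R^N$ for which both the MMTP and the MMP have solutions, and the two minima are
equal. If $\bar T$ solves the MMP, then $\pi\bar T$ solves the MMTP. If $T$ solves the
MMTP, then decomposing its components into curves, discarding the closed ones and
labelling the open ones yields a solution of the MMP.
\end{theorem}

\section{Equivalence between MMTP and MMP}\label{sec:3}

Call $x\in\R^N$ \emph{coherent} if no block contains both a positive and a negative entry
of $x$. The sums defining $\pi x$ then involve no cancellation, so
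\begin{equation}\label{coherent}
x\text{ coherent and }y\preceq x\quad\Longrightarrow\quad\pi y\preceq\pi x .
\end{equation}
Let $\U$ be the set of coherent vectors in $\{-1,0,1\}^N$. These describe bundles of
labelled units in which all units of the same material travel in the same direction. All
we need is a norm on $\R^N$ such that
\begin{align}
\|u\|&\le\cost(\pi u)\qquad\text{for every }u\in\U,\label{upper}\\
\|g\|&\ge\cost(\pi g)\qquad\text{for every }g\in\Z^N.\label{lower}
\end{align}
Such a norm is given in Theorem \ref{thm:norm} below. We first deduce the main result.

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1: from MMTP to MMP.} Let $T=\cur{\Sigma,\tau,\theta}$ be a competitor for the
MMTP, and decompose each component as $T_i=\sum_kS_i^k$ by Theorem \ref{thm:stru}. After
enlarging $\Sigma$, with $\theta=0$ on the added part, we can write
$S_i^k=\cur{\Sigma,\tau,s_i^k}$ with $s_i^k:\Sigma\to\{-1,0,1\}$. We have
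$\theta_i=\sum_ks_i^k$, and the additivity of the mass reads
$\int_\Sigma|\theta_i|=\int_\Sigma\sum_k|s_i^k|$. Therefore, $\Haus^1$-a.e.\ on $\Sigma$,
\begin{equation}\label{nocancel}
\sum_k|s_i^k|=|\theta_i|,\quad\text{and every non-zero $s_i^k$ has the sign of $\theta_i$.}
\end{equation}
In the same way, the additivity of the boundary mass excludes cancellations among the
endpoints of the curves $S_i^k$. Hence exactly $N_i$ of them are open, and we can index
these by $j\in I_i$ so that the $j$-th one runs from $P_j$ to $D_{\sigma(j)}$, for some
$\sigma\in\mathcal S$. Let $u_j$ be the function $s_i^k$ of the $j$-th open curve, and let
$u:=(u_1,\dots,u_N)$.

The current $\bar T:=\cur{\Sigma,\tau,u}$ has boundary $\B_\sigma$. By \eqref{nocancel},
$u\in\U$ and $\pi u\preceq\theta$ almost everywhere. Thus \eqref{upper} and (ii) give
\[
\Mass(\bar T)=\int_\Sigma\|u\|\,d\Haus^1\le\int_\Sigma\cost(\pi u)\,d\Haus^1\le\en(T).
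\]

{\bf Step 2: from MMP to MMTP.} Let $\bar T$ be a competitor for the MMP, with
$\partial\bar T=\B_\sigma$. Then $\partial(\pi\bar T)=\pi\B_\sigma=\B$. Applying
\eqref{lower} to the multiplicity of $\bar T$ and integrating, we get
$\en(\pi\bar T)\le\Mass(\bar T)$.

\medskip
{\bf Step 3: conclusion.} By Steps 1 and 2 the two infima are equal, and both
constructions send solutions to solutions. It remains to see that the MMP has a solution.
Straight segments provide a competitor, and since $\mathcal S$ is finite there is a
minimizing sequence with fixed $\sigma$. Its components have bounded masses, because all
norms on $\R^N$ are equivalent, and they have fixed boundaries. By Theorem \ref{thm:cpt} a
subsequence converges weakly to a competitor, which is a solution by the lower
semicontinuity of $\Mass$.
\end{proof}

We now turn to the norm.

\begin{theorem}[A norm satisfying \eqref{upper} and \eqref{lower}]\label{thm:norm}
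Let $\cost$ satisfy {\rm(i)}, {\rm(ii)} and {\rm(iii$''$)}. Then
\begin{equation}\label{norm}
\|x\|:=\max_{q\in K}\langle q;x\rangle,\qquad\text{where}\quad
K:=\big\{q\in\R^N:\ \langle q;u\rangle\le\cost(\pi u)\ \text{ for all }u\in\U\big\},
\end{equation}
is a norm on $\R^N$ which satisfies \eqref{upper} and \eqref{lower}.
\end{theorem}

\begin{proof}
The set $K$ is closed and convex. It is symmetric because $\cost$ is even, and bounded
because $\pm e_j\in\U$. It is a neighborhood of the origin, because $\U$ is finite and
$\cost(\pi u)>0$ for $u\in\U\setminus\{0\}$. So \eqref{norm} is a norm, and \eqref{upper}
holds by definition.

To prove \eqref{lower}, fix $g\in\Z^N$. Let $h$ be obtained from $g$ by keeping the entries
$g_j$, $j\in I_i$, with $g_j(\pi g)_i>0$ and setting the others to zero. Then $h$ is
coherent and $\pi g\preceq\pi h$. Take a supporting price $\xi$ of $\pi h$ and define
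$q\in\R^N$ by
\[
q_j:=\begin{cases}\xi_i&\text{if $j\in I_i$ and $h_j\ne0$,}\\ 0&\text{if $h_j=0$.}\end{cases}
\]
By \eqref{price} and (ii),
\[
\langle q;g\rangle=\langle\xi;\pi h\rangle=\cost(\pi h)\ge\cost(\pi g),
\]
so it suffices to show that $q\in K$.

Given $u\in\U$, let $v$ be obtained from $u$ by keeping the entries with $u_jh_j>0$ and
setting the others to zero. By Lemma \ref{lem:price}, each $q_j$ is zero or has the sign
of $h_j$. Hence $q_ju_j\le0$ for every discarded entry. Clearly $v\preceq u$. Also
$v\preceq h$, since the non-zero entries of $h$ have modulus at least one. By
\eqref{coherent}, $\pi v\preceq\pi u$ and $\pi v\preceq\pi h$. Therefore
\[
\langle q;u\rangle\le\langle q;v\rangle=\langle\xi;\pi v\rangle
\overset{\eqref{price}}{\le}\cost(\pi v)\overset{\rm(ii)}{\le}\cost(\pi u).\qedhere
\]
\end{proof}

The proof of Theorem \ref{main} is now complete, and nothing below is needed for it.

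\begin{remark}[Further properties of the norm]
Together, \eqref{upper} and \eqref{lower} give
\begin{equation}\label{extension}
\|u\|=\cost(\pi u)\qquad\text{for every }u\in\U,
\end{equation}
which is the identity \cite[(3.1)]{MMT}. The norm is also monotone, so we recover all of
\cite[Theorem 3.2]{MMT}. Indeed, let $x_A$ denote the vector $x$ with the entries outside
$A$ set to zero. If $q\in K$, then $q_A\in K$, because
$\langle q_A;u\rangle=\langle q;u_A\rangle\le\cost(\pi u_A)\le\cost(\pi u)$ for $u\in\U$.
For $x\preceq y$ and $A:=\{j:q_jx_j>0\}$ we then get
$\langle q;x\rangle\le\langle q_A;x\rangle\le\langle q_A;y\rangle\le\|y\|$, whence
$\|x\|\le\|y\|$. Finally, \eqref{norm} is the largest norm satisfying \eqref{upper}, since
the dual ball of any such norm is contained in $K$.
\end{remark}

For $m=1$, property (iii$'$) is necessary for \eqref{extension}, by
\cite[Theorem 3.4]{MMT}. For general $m$ the exact condition is (iii$''$).

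\begin{theorem}[Necessity of supporting prices]
Let $\cost$ satisfy {\rm(i)} and {\rm(ii)}. Then {\rm(iii$''$)} holds if and only if, for
all block sizes $N_1,\dots,N_m$, some norm on $\R^N$ satisfies \eqref{extension}.
\end{theorem}

\begin{proof}
Theorem \ref{thm:norm} gives one implication. Conversely, fix $z\ne0$, take $N_i:=|z_i|$,
and let $u$ be the only element of $\U$ with $\pi u=z$. Choose $q\in\R^N$ with
$\langle q;u\rangle=\|u\|$ and $\langle q;\cdot\rangle\le\|\cdot\|$. Let $\xi_i$ be the mean
of $q_j$ over $j\in I_i$, with $\xi_i:=0$ if $I_i$ is empty. For an integer vector
$w\preceq z$, the set $\{v\in\U:\pi v=w\}$ is non-empty and invariant under $\mathcal S$,
so its barycenter has entries $w_i/N_i$ on $I_i$. Averaging
$\langle q;v\rangle\le\|v\|=\cost(w)$ over this set gives
$\langle\xi;w\rangle\le\cost(w)$, with equality when $w=z$.
\end{proof}

\section{Examples}

We close with two illustrations of formula \eqref{norm} and of property (iii$''$).

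\begin{itemize}
\item[(1)] \emph{Steiner energy.} Let $m=1$ and $\cost(z)=1$ for $z\neq0$. Write $t^\pm$
for the positive and negative parts of $t$. Then $K$ is defined by $\sum_jq_j^+\le1$ and
$\sum_jq_j^-\le1$, so that
\[
\|x\|=\max_jx_j^++\max_jx_j^- .
\]
For $N=2$ the unit ball is the hexagon used for the calibrations in
\cite[Section 5.2]{MMT}.

\item[(2)] \emph{Power line communications.} Let $m=2$ and
$\cost(z):=\max\{|z_1|^{1/2},|z_2|\}$. Costs of this form are handled in
\cite[Section 5.1]{MMT} by writing down a norm directly. Property (iii$'$) fails: applied
to $(k^2,k)\preceq(k^2,2k)$, it would give $\|(k^2,2k)\|_\star\ge2\|(k^2,k)\|_\star$, which
is false for large $k$. Property (iii$''$) holds, with $\xi=(|z_1|^{1/2}/z_1,0)$ if
$|z_1|^{1/2}>|z_2|$ and $\xi=(0,\sign z_2)$ otherwise. So Theorem \ref{main} applies, and
(iii$''$) is strictly weaker than (iii$'$).
\end{itemize}

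\end{document}
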